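# The characteristic ring of a holomorphic parabolic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that the characteristic ring of a holomorphic Cartan geometry on a compact Kähler manifold is a quotient of that of its model. For every parabolic model $G/P$ we determine exactly which quotients occur. They are the cohomology rings of an explicit finite list of smooth subvarieties of $G/P$. We also determine the structure of the underlying manifolds. No flatness, normality, projectivity or Einstein condition is assumed. The proof uses the recent abundance theorem for Kähler manifolds, at one point only.

## 1. Introduction

Let $M$ be a connected compact Kähler manifold with a holomorphic Cartan geometry $E\to M$ modelled on $X=G/P$. For a $P$-module $V$ write $\underline V=E\times_PV$. The Cartan connection gives

- a holomorphic connection on $E\times_PG$, hence on $\mathcal A=\underline{\mathfrak g}$;
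- isomorphisms $\mathcal A\cong TE/P$ and $TM\cong\underline{\mathfrak g/\mathfrak p}$.

The geometry is *parabolic* if $G$ is connected semisimple and $P$ is parabolic. We then take $G$ adjoint, which changes no rational characteristic class. The model is *cominuscule* if $G$ is simple and the nilradical of $\mathfrak p$ is nonzero and abelian.

### Previous results

McKay [M1, Theorem 1] proved that the characteristic ring of the geometry is a quotient of the ring of characteristic forms of the model. For parabolic geometries he obtained a ring morphism
$$\chi:H^*(X,\mathbb Q)\to H^*(M,\mathbb Q),\qquad c_i(G\times_PV)\mapsto c_i(\underline V),$$
whose image is the characteristic ring. In [M2] he extended the relations to Dolbeault cohomology on arbitrary complex manifolds. Neither paper determines $\ker\chi$.

The following is known about the manifolds themselves.

- Kobayashi and Ochiai [KO] treated Kähler–Einstein manifolds with cominuscule structures.
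- Biswas and McKay treated $c_1=0$ [BM2], manifolds with rational curves [BM1], and flat geometries on projective manifolds [BM3].
- Jahnke and Radloff [JR] classified projective manifolds with a normal projective connection or a conformal structure, in dimension three and, for flat structures, in all dimensions. They discovered the examples fibred over Shimura curves.
- The most general result is [M3, Theorem 1]. For projective $M$ satisfying abundance and an irreducible model, it reduces the classification to the standard examples and to abelian group schemes with fibre and base of positive dimension. Which such schemes occur is left undetermined. For non-cominuscule models their existence is explicitly left open.

### New results

Choose a parabolic subgroup $P'\supseteq P$ and write $G/P'=\prod X_j$, where $X_j=G_j/P_j$ and $G_j$ is simple. In each factor choose a subvariety $Y_j$ of one of these types:

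- **(a)** a point;
- **(b)** all of $X_j$, if $(X_j,G_j)$ is cominuscule;
- **(c)** a line, if $(X_j,G_j)=(\mathbb P^m,PGL_{m+1})$ with $m\ge3$ odd.

Call the preimage $Y\subseteq X$ of $\prod Y_j$ *admissible*.

**Theorem 1.** *For every holomorphic parabolic geometry on a compact Kähler manifold there is an admissible $Y\subseteq X$ with*
$$\ker\chi=\ker\big(H^*(X,\mathbb Q)\to H^*(Y,\mathbb Q)\big),$$
*and the characteristic ring is isomorphic to $H^*(Y,\mathbb Q)$. Conversely, every admissible $Y$ arises from a geometry on a projective manifold.*

For example, the model $\mathbb PT\mathbb P^m$ of second order systems of differential equations, studied in [M1], has at most five possible characteristic rings. Here $Y$ is a point, a fibre of one of the two projections, the whole model, or (for odd $m$) the preimage of a line in $\mathbb P^m$.

**Theorem 2.** *Suppose that $M$ contains no rational curves and has a parabolic geometry modelled on $X=\prod X_j$. Then Theorem 1 holds with $P'=P$ and $Y=\prod Y_j$. A finite étale cover of $M$ is a smooth family of complex tori over a compact quotient of the bounded symmetric domain dual to $Y$.*

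*In particular, if $G$ is simple, one of the following holds.*

1. *$M$ is finitely covered by a torus.*
2. *The model is cominuscule and $M$ is a quotient of its noncompact dual.*
3. *The model is $(\mathbb P^m,PGL_{m+1})$ with $m$ odd, and a finite étale cover of $M$ is a smooth family of tori over a curve of genus at least two.*

So for simple $G$, the abelian schemes left open in [M3] exist only for odd-dimensional projective connections. Theorem 2 and (A) below also show that a compact Kähler manifold of dimension at least three with a holomorphic conformal structure is a quadric, a torus quotient or a Lie ball quotient. (Apply them to Cartan's conformal connection, on a double cover if necessary.)

For arbitrary models we prove a weaker statement.

**Theorem 3.** *Suppose that $M$ contains no rational curves and has a holomorphic Cartan geometry with any model. Let $\nu=\max\{k:c_1(M)^k\ne0\}$, in real cohomology. Then a finite étale cover of $M$ is a smooth family of complex tori over a $\nu$-dimensional projective manifold with ample canonical bundle. Every homogeneous polynomial of degree greater than $\nu$ in the rational Chern classes of $M$ vanishes.*

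### The two main inputs

**(A)** [BM1, Theorem 2]. There is a subgroup $P'\supseteq P$, with $P'/P$ a flag variety, such that $E$ is a Cartan geometry modelled on $G/P'$ over a compact Kähler manifold $M'$ without rational curves, and $M=E/P$.

**(B)** If a compact Kähler manifold $M'$ has no rational curves, then $c_1(K_{M'})$ is the class of a semiample $\mathbb Q$-line bundle. Indeed $K_{M'}$ is nef by [CH] and [Ou], and numerical semiampleness of a nef canonical bundle is [OA, Theorem 1.1], with boundary and nef summand zero.

The paper [OA] is a recent preprint. We use it only in the first sentence of §3. Without it, our proofs give the theorems whenever $M'$ satisfies the conclusion of (B), which is implied by the abundance hypothesis of [M3].

## 2. Standard facts

**Slopes.** Degrees are taken with respect to a Kähler class. The extreme Harder–Narasimhan (HN) slopes $\mu_{\min},\mu_{\max}$ are additive under tensor products, and $\operatorname{Hom}(V,W)=0$ if $\mu_{\min}(V)>\mu_{\max}(W)$.

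A principal bundle with connected reductive group $L$ has a canonical meromorphic reduction, holomorphic outside codimension two [AAB, AB]. It is a reduction to the parabolic subgroup with Lie algebra $\mathfrak l_{h\ge0}$, for a semisimple $h\in\mathfrak l$ with real eigenvalues. A module $W$ of this subgroup gives a sheaf of degree $\operatorname{tr}(h|W)$. For an $L$-module, the $h$-filtration is the HN filtration, and the eigenvalues of $h$ are the slopes.

**Numerically flat bundles.** These are the successive extensions of unitary flat bundles. A quotient bundle of one, with $c_1=0$, is again numerically flat [DPS]. So is a semistable bundle with vanishing real Chern classes [Si, NZ].

On a torus, a numerically flat bundle has $\bar\partial=D_0^{0,1}+\tau$. Here $D_0$ is a unitary flat connection, and $\tau$ is a parallel $(0,1)$-form whose values are commuting nilpotent endomorphisms. (Choose harmonic representatives of the successive extension classes.) Holomorphic maps between tensor products of such bundles are $D_0$-parallel and commute with $\tau$. Indeed, on a nonzero Fourier mode some component of $D_0^{0,1}$ is a nonzero scalar, while $\tau$ is nilpotent.

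**Families of tori.** Let $f:M\to B$ be a smooth family of complex tori, with $M$ compact Kähler. Put $N=T_{M/B}$, $S=f^*TB$ and $\Lambda=H_1(\text{fibre},\mathbb Z)$. Let $F=\ker(\Lambda\otimes\mathcal O\to N)$. These objects are pulled back from $B$, and we use the same names there. They form a real polarized variation of Hodge structure, with Higgs field
$$\kappa:F\to\operatorname{Hom}(S,N).$$
The following facts are standard; see [Si] for (H2).

**(H1)** The polarization identifies $F$ with $N^*$, and each $\kappa_\xi:N^*\to N$, for $\xi\in S$, is symmetric. On a fibre $A$ we have $F=T^{0,1}A$, and up to sign $\kappa$ is the constant Dolbeault representative of the extension $0\to N|_A\to TM|_A\to S|_A\to0$.

**(H2)** A Higgs subsheaf of $F\oplus N$ or of $\operatorname{End}(F\oplus N)$ has degree at most $0$. A saturated one of degree $0$ is a flat subbundle, invariant also under the adjoint of the Higgs field. In particular $\mu_{\max}(N)\le0$, and a saturated degree zero subsheaf of $N$ is a unitary flat subbundle.

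**(H3)** If $N''$ is a torsion-free quotient of $N$ and $F''$ is the image of $F\to N''\otimes S^*$, then $\deg F''+\deg N''\ge0$. This is (H2) applied to the kernel.

Applying (H3) to the last HN quotient of $N$, on $M$ or on $B$, gives
$$\mu_{\min}(N)<0\quad\Longrightarrow\quad\mu_{\min}(N)+\mu_{\max}(S^*)>0.\tag{1}$$

## 3. The torus fibration

Let $M$ be as in Theorem 3; by (B) there is a fibration $f_0:M\to B_0$ onto a normal projective variety with $c_1(K_M)=f_0^*\alpha$, $\alpha$ ample. Let $M^\circ$ be the preimage of a smooth dense Zariski open set over which $f_0$ is smooth, and let $d$ be the fibre dimension. For projective manifolds, results like those of this section appear in [Ko, Hö, M3].

**Lemma 4** (compare [BM2]). *Let $A\subseteq M$ be a compact submanifold with $c_1(A)=0$ and trivial normal bundle. Then $\mathcal A|_A$ and $TM|_A$ are numerically flat, and $A$ is finitely covered by a torus.*

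*Proof.* By Yau's theorem $\Omega_A$ is semistable of degree $0$. So the second fundamental form of the maximal destabilizing subsheaf of $\mathcal A|_A$ vanishes. That subsheaf therefore inherits a holomorphic connection and has degree $0$. Thus $\mathcal A|_A$ is semistable. Its real Chern classes vanish because it has a holomorphic connection. Hence it and its quotient $TM|_A$ are numerically flat. Then $c_1(A)=c_2(A)=0$, and Yau's theorem gives the torus cover. ∎

For $x\in M^\circ$ let $A_x$ be the fibre through $x$. Let $\Lambda_x$ be the translation subgroup of the Bieberbach group $\pi_1(A_x,x)$, and let $u_x:J_x\to A_x$ be the corresponding pointed cover. The $J_x$ form a smooth family of tori $J\to M^\circ$ with a zero section.

The inclusions $\Lambda_x\subset T_0J_x=T_xA_x$ give a holomorphic map $\rho:\Lambda\otimes\mathcal O\to TM^\circ$. The local system $u_x^*\Lambda$ is constant. The map $u_x$ carries the translation field defined by $v\in\Lambda_{\mathbb C}$ to $\rho(v)$.

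**Lemma 5.** *Let $c:\Delta\to M$ be a disc with $c(\Delta^*)\subset M^\circ$. After shrinking $\Delta$ and a base change $t\mapsto t^k$, the family $c^*J$ extends to a smooth family of tori $\mathcal J\to\Delta$ with zero section. The maps $u_x$ extend to a holomorphic map $u:\mathcal J\to M$ which is finite on $\mathcal J_0$.*

*Proof.* The family $c^*J$ is finite étale over $M\times_{B_0}\Delta^*$. By the Grauert–Remmert theorem it extends to a normal space $\mathcal J$, finite over $M\times\Delta$. After base change and normalization, $\mathcal J_0$ is reduced. It is connected and of pure dimension $d$.

The direct image on $\Delta$ of the sheaf of vertical vector fields is coherent and torsion-free, hence free of rank $d$. A vertical field that restricts to zero on $\mathcal J_0$ is divisible by $t$. So $\mathcal J_0$ carries a $d$-dimensional commutative Lie algebra of vector fields.

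Suppose that one of these fields fixes a point $z$ of a component $D$ of $\mathcal J_0$. Lift its flow $\phi_s$, $s\in\mathbb C$, to an equivariant Kähler resolution $\widetilde D$. The map $g:\widetilde D\to M$ is generically finite, so $\widetilde D$ is not uniruled. Hence $\operatorname{Aut}^0(\widetilde D)$ is compact by the Fujiki–Lieberman theorem [Fu].

The maps $g\circ\phi_s$ are therefore equicontinuous, and all send the fibre over $z$ to $u(z)$. So they send a fixed neighbourhood of that fibre into a coordinate ball. By Liouville's theorem they do not depend on $s$. The field thus vanishes on $D$, and by connectedness on all of $\mathcal J_0$.

So $\mathbb C^d$ acts on $\mathcal J_0$ with discrete stabilizers. The singular locus is invariant and has dimension less than $d$, so it is empty. Thus $\mathcal J_0$ is a torus and $\mathcal J\to\Delta$ is smooth. The zero section extends because $\mathcal J\to M\times\Delta$ is finite. ∎

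**Lemma 6.** *The local system $\Lambda$ and the map $\rho$ extend to $M$, and $\rho$ identifies $\Lambda_{\mathbb R}$ with the tangent bundle of a regular holomorphic foliation. Each leaf is finitely covered by $\Lambda_{\mathbb R}/\Lambda$, through the flows of the fields $\rho(v)$. The local system is trivial on this cover.*

*Proof.* In Lemma 5 put $F_0=\ker(\Lambda_{\mathbb C}\to T_0\mathcal J_0)$. Suppose that $\rho(v)$ extends to a holomorphic vector field near $c(0)$, on $M$ or on a branched cover through which $c$ factors. Then
$$\rho(v)\text{ vanishes at }c(0)\quad\Longrightarrow\quad v\in F_0.\tag{2}$$
Indeed, $u$ maps the one-parameter subgroup of $\mathcal J_t$ defined by $v$ to the integral curve of $\rho(v)$ through $c(t)$. By continuity this holds for small times at $t=0$, and $u|_{\mathcal J_0}$ is finite.

Near a general point of a divisor in $M\setminus M^\circ$, choose coordinates $(t,y)$ such that the divisor is $t=0$ and a power of $t$ comes from $B_0$. The fields $\rho(v)$ annihilate $t$. By Lemma 5 the local monodromy has finite order $k$. On the cover $t=s^k$ write
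$$\rho(v)=\sum a_i(s,y)\,\partial/\partial y_i.$$
By Lemma 5 the $a_i$ are bounded near $s=0$ on each disc $y=\text{const}$. So they are holomorphic across $s=0$.

Let $v$ be an eigenvector of the monodromy with eigenvalue different from $1$. Then $\rho(v)$ and $\rho(\bar v)$ vanish at $s=0$. By (2), $v\in F_0\cap\overline{F_0}=0$. So the local monodromy is trivial. Hence $\Lambda$ extends to $M$, and so does $\rho$, by Hartogs' theorem.

At any point, (2) gives $\ker\rho\subseteq F_0$, and semicontinuity of rank gives equality. So $\rho$ has constant rank $d$ and is injective on $\Lambda_{\mathbb R}$. By continuity, $u^*\Lambda$ is constant and $u:\mathcal J_0\to M$ carries translation fields to the $\rho(v)$. It is therefore a covering of a leaf. ∎

**Proposition 7.** *After a finite étale cover, there is a smooth family of tori $f:M\to B$ with $K_B$ ample and $c_1(M)^{\dim B}\ne0$. There is also a closed semipositive $(1,1)$-form $\eta$ on $M$, positive on the fibres, whose kernel is a smooth foliation $\mathcal H$ complementary to the fibres, with complex leaves.*

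*Proof.* Pass to the cover on which $\Lambda/3\Lambda$ is trivial. The monodromy of $\Lambda$ along a leaf is finite, hence now trivial by Minkowski's lemma. So the compact torus $\Lambda_{\mathbb R}/\Lambda$ acts by biholomorphisms near each leaf, with the leaves as orbits. These actions agree on overlaps up to automorphisms of the torus. Averaging therefore gives an invariant Kähler form $\omega_0$ on $M$.

By Cartan's formula, for flat real $v,w$ the form $\iota_{\rho(v)}\omega_0$ is closed and the function $Q(v,w)=\omega_0(\rho(v),\rho(w))$ is locally constant. Let $\beta$ be the $\Lambda_{\mathbb R}$-valued $1$-form given by orthogonal projection onto the leaves. Since $Q(v,\beta)=\iota_{\rho(v)}\omega_0$, the form $\beta$ is closed. Put $\eta(\xi,\xi')=Q(\beta\xi,\beta\xi')$ and $\mathcal H=\ker\beta$. These have the stated properties.

Next we remove the finite stabilizers. The class $[\beta]\in H^1(M,\Lambda_{\mathbb R})$ pulls back under an orbit map to the identity of $\Lambda_{\mathbb R}$. This is a linear condition with rational coefficients, so some rational class satisfies it too. Represent that class by a cocycle $z:\pi_1(M)\to\frac1k\Lambda$. Then $z^{-1}(\Lambda)$ is a subgroup of finite index containing the image of $\Lambda$.

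On the corresponding cover the local actions lift and the class becomes integral. On an orbit $\Lambda_{\mathbb R}/\Lambda'$ it gives a retraction $\Lambda'\to\Lambda$, which forces $\Lambda'=\Lambda$. The actions are thus free. The leaf space $B$ is a complex manifold and $f:M\to B$ is a submersion.

The form $\omega_0-\eta$ descends to a Kähler form on $B$. The map $B\to B_0$ is generically finite. So $B$ is projective, and $\alpha=c_1(K_B)-c_1(N)$ is nef and big on $B$. Since $M$ is Kähler, $f^*$ is injective, and $c_1(M)^{\dim B}\ne0$. Thus $\dim B=\nu$.

The leaves of $\mathcal H$ are covering spaces of $B$. So $B$ has no rational curves, and $K_B$ is nef. Suppose $\nu>0$. For ample $H$, Miyaoka's generic semipositivity [Mi] gives $\mu_{\max}(\Omega_B)\le K_BH^{\nu-1}$. With (1) we get
$$\alpha H^{\nu-1}\le(d+1)K_BH^{\nu-1},$$
and by continuity this holds for nef $H$. The polynomial $p(\epsilon)=(K_B+\epsilon\alpha)^\nu$ therefore satisfies $p>0$ and $p'\le\nu(d+1)p$ for $\epsilon>0$. Hence $p(0)>0$. A nef and big canonical bundle is ample when there are no rational curves, by the cone theorem. ∎

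Since $c(TM)=f^*(c(TB)c(N))$, Theorem 3 follows.

## 4. The Kodaira–Spencer map and the isotropy algebra

In §§4–6, $M$ is as in Theorem 2. We discard the factors with $P_j=G_j$. We replace $M$ by the cover of Proposition 7, which does not change $\ker\chi$. A point of $E$ identifies fibres of associated bundles with modules, and we often use one letter for both.

**Lemma 8.** *For each $x\in M$ and $w\in F_x$ there is $a\in\mathfrak p$ such that*

1. *$a$ acts on $T_xM=\mathfrak g/\mathfrak p$ as $T_xM\to S_x\xrightarrow{\kappa(w)}N_x\subseteq T_xM$;*
2. *the image in $\mathfrak g/\mathfrak p$ of the centralizer of $a$ contains $N_x$.*

*Proof.* Restrict to the torus $A$ through $x$, and use Lemma 4 and the operators $D_0,\tau$ of §2. The bracket on $\mathcal A$ and the map $\mathcal A\to TM$ are holomorphic. So $\tau_{\mathcal A}(w)$ is a derivation of $\mathfrak g$ preserving $\mathfrak p$, and it equals $\operatorname{ad}a$ for some $a\in\mathfrak p$. It induces $\tau_{TM}(w)$, which is $\pm\kappa(w)$ by (H1). After adjusting the sign, this proves the first assertion.

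The flat holomorphic connection $D_0+\tau$ on $\mathcal A|_A$ preserves the bracket and $\underline{\mathfrak p}$. Since $P=\operatorname{Aut}(\mathfrak g,\mathfrak p)^0$, it defines a holomorphic connection on $E|_A$. Its horizontal lift is a holomorphic map $TA\to TE/P=\mathcal A$. This map commutes with $\tau$, and $\tau_{TA}=0$. So its image centralizes $a$. ∎

Let $\omega_B$ be the Kähler–Einstein form of $B$. From now on we polarize $M$ by
$$\omega=f^*\omega_B+\eta.$$
Then $f$ is a Riemannian submersion. So $S$, if nonzero, is Hermitian–Einstein of slope $-\lambda<0$. By (H2) and (1),
$$\text{all HN slopes of }N\text{ lie in }(-\lambda,0].\tag{3}$$
Thus $S$ is the last HN quotient of $TM$, and $\operatorname{Hom}(N,S)=0$.

The simple factors of $G$ give a splitting $TM=\bigoplus T_j$. Its projectors must preserve $N$. So $N=\bigoplus N_j$ and $S=\bigoplus S_j$, with $S_j=T_j/N_j$. By Lemma 8, $\kappa(w)$ maps $S_j$ into $N_j$. By the symmetry in (H1), $\kappa$ is therefore a direct sum of maps
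$$\kappa_j:N_j^*\to\operatorname{Hom}(S_j,N_j).$$

**Until the end of §5 we fix one simple factor and omit the index $j$.** Write $\mathfrak g=\bigoplus_{i=-k}^k\mathfrak g_i$, with $\mathfrak p=\mathfrak g_{\ge0}$ and grading element $Z$. Put $\mathfrak l=\mathfrak g_0$ and $\mathfrak n=\mathfrak g_{>0}$, and let $L$ be the Levi group. Recall that $\mathfrak g_1$ generates $\mathfrak n$, that $L$ acts faithfully on $\mathfrak g_1$, and that $\mathfrak g_k$ is the centre of $\mathfrak n$. The Killing form identifies $T^*$ with $\mathfrak n$, so $S^*\subseteq\mathfrak n$.

**Lemma 9.** $S^*\subseteq\mathfrak g_k$.

*Proof.* Assume $S\neq0$. By (3), $\mu_{\min}(\underline{\mathfrak n}\otimes S^*)\ge\lambda>\mu_{\max}(N^*)$. Hence $[\mathfrak n,S^*]\subseteq S^*$. We obtain a holomorphic map $\underline{\mathfrak n}\to\operatorname{End}(S^*)$ with nilpotent values.

The target is Hermitian–Einstein of slope $0$. So the map factors through the slope zero HN quotient of $\underline{\mathfrak n}$, which is unitary flat by (H2). By Bochner's theorem the resulting map is parallel. Its values, transposed and extended by zero, are therefore nilpotent endomorphisms of $T_bB$ commuting with all curvature operators $\mathrm R(x,\bar y)$.

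Let $\phi,\psi$ commute with these operators. Since $\mathrm R(x,\bar y)z$ is symmetric in $x$ and $z$,
$$\phi\psi\,\mathrm R(x,\bar y)z=\mathrm R(\phi x,\bar y)\psi z=\psi\phi\,\mathrm R(x,\bar y)z.$$
The values of $\mathrm R$ span $T_bB$, because the Ricci tensor is nondegenerate. So the commutant is commutative. It is also closed under adjoints, so it has no nonzero nilpotent element. Thus $[\mathfrak n,S^*]=0$. ∎

**Proposition 10.** *If $k\ge2$, then $S=0$. If $S=0$, then all rational characteristic classes of positive degree of this factor vanish.*

*Proof.* Suppose $k\ge2$. Let $a=a_0+a_+\in\mathfrak l\oplus\mathfrak n$ be the component in this factor of an element given by Lemma 8. Since $a$ kills $N$, we have $[a,\mathfrak n]\subseteq S^*\subseteq\mathfrak g_k$. Hence $[a_0,\mathfrak g_1]=0$, and $a_0=0$.

The element $[Z,a]\in\mathfrak n$ is Killing-orthogonal to $\mathfrak p$ and to the centralizer of $a$. By Lemma 8(2) it annihilates $N$, so it lies in $S^*\subseteq\mathfrak g_k$. Therefore $a\in\mathfrak g_k$, and $a$ acts trivially on $\mathfrak g/\mathfrak p$. So $\kappa=0$ on this factor. The same conclusion is immediate if $S=0$.

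In either case, (H3) and (H2) show that $N^*=\underline{\mathfrak n}/S^*$ is unitary flat. It has a filtration with graded pieces
$$\underline{\mathfrak g_1},\ \dots,\ \underline{\mathfrak g_{k-1}},\ \underline{\mathfrak g_k}/S^*.$$
Each piece is a quotient of a tensor power of $\underline{\mathfrak g_1}$, which is itself a quotient of $N^*$. So all pieces have nonnegative degree. The degrees sum to zero, so $\underline{\mathfrak g_1}$ has degree zero and is unitary flat.

Since $\mathfrak g_1$ is a faithful module of the reductive group $L$, every $L$-module gives a unitary flat bundle. In particular $\underline{\mathfrak g_k}$ has no subbundle of positive degree, so $S=0$. The characteristic classes vanish because they are generated by Chern classes of these bundles. ∎

## 5. Cominuscule factors

**Proposition 11.** *Suppose $k=1$, $S\ne0$ and $N\ne0$. Then the factor is $(\mathbb P^{q+1},PGL_{q+2})$ with $q=\operatorname{rk}N$. Moreover $S$ is a line bundle and $\kappa:N^*\to N\otimes S^*$ is an isomorphism.*

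For normal projective connections on abelian schemes, Jahnke and Radloff [JR] reach this conclusion through the Arakelov inequality; see also [VZ]. In our proof the foliation $\mathcal H$ takes the place of a zero section.

*Proof.* Here $T=\mathfrak g_{-1}$ is a faithful irreducible $\mathfrak l$-module, and $\mathfrak l\subseteq\operatorname{End}(T)$ contains the scalars. Put
$$I=\{a\in\mathfrak l:aT\subseteq N,\ aN=0\}\subseteq\operatorname{Hom}(S,N).$$
By Lemma 8, $\kappa$ takes values in $I$.

**Step 1: $\mathfrak l$ contains a projector of $T$ onto $N$.** Use the canonical reduction of the $L$-bundle, with its element $h$. Let $\mathfrak m\subset T$ be the lowest eigenspace of $h$. By (3), $N$ is the sum of the other eigenspaces, and $h\le0$ on $T$. By highest weight theory, $\mathfrak m$ is irreducible under the centralizer $\mathfrak l^h$, and every nonzero $\mathfrak l_{h\ge0}$-submodule of $T$ contains the highest eigenspace.

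The space $IT\subseteq N$ is an $\mathfrak l_{h\geq 0}$-submodule. By (H3) with $F''=0$, we have $\deg(N/IT)\ge0$. Since $h\le0$, it follows that $h=0$ on $N/IT$.

If $I$ were zero, $h$ would have just two eigenvalues on $T$. Then $\mathfrak l_{h>0}$, which is nonzero by irreducibility, would lie in $I$. So $I\ne0$, and $IT$ contains the highest eigenspace. Hence $N/IT$ has no zero eigenvalue, and
$$N=IT=I\mathfrak m.\tag{4}$$

Let $\zeta\in\operatorname{End}(T)$ be the projector onto $N$ along $\mathfrak m$. Let $\zeta'$ be its image under an $\mathfrak l$-equivariant projection $\operatorname{End}(T)\to\mathfrak l$. Then $\zeta'$ commutes with $\mathfrak l^h$, and $[\zeta',a]=a$ for $a\in I$. By Schur's lemma $\zeta'$ is a scalar $c$ on $\mathfrak m$, and by (4) it is $c+1$ on $N$. So $\zeta=\zeta'-c$ lies in $\mathfrak l$.

The joint eigenspaces of $Z$ and $\zeta$ in $\mathfrak g$ are as follows, with duals identified by the Killing form:

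| | $Z=-1$ | $Z=0$ | $Z=1$ |
|---|---|---|---|
| $\zeta=1$ | $N$ | $I$ | $0$ |
| $\zeta=0$ | $\mathfrak m$ | $\mathfrak k$ | $S^*$ |
| $\zeta=-1$ | $0$ | $I^*$ | $N^*$ |

The stabilizer $R\subset P$ of $N$ is the parabolic subgroup defined by $2Z+\zeta$. Its Lie algebra is
$$\mathfrak r=\mathfrak k\oplus(I\oplus N^*)\oplus S^*,$$
in degrees $0,1,2$. Let $K$ be its Levi group. The $P$-orbit of $N$ in the Grassmannian is closed, so the subbundle $N\subset T$ reduces $E$ holomorphically to $R$ over all of $M$.

The unipotent radical of $R$ acts trivially on $N$ and $S$. Hence $I$ defines a direct summand of the bundle $N\otimes S^*$. By (3),
$$\mu_{\min}(I)>0.\tag{5}$$

**Step 2: $\deg I+\deg N=0$.** On the $R$-reduction, the Cartan connection modulo $\mathfrak r$ is a holomorphic map $TM\to\underline{\mathfrak g/\mathfrak r}$ lifting $TM\to T$. Compose it with the horizontal lift $S\to\mathcal H\subseteq TM$, which is smooth, and holomorphic along each leaf of $\mathcal H$. In a frame the composite is
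$$(\mathrm{id},\phi):\mathfrak m\to\mathfrak m\oplus(N\oplus I^*)=\mathfrak g/\mathfrak r.$$
Change the frame by $\exp(y_1+y_2)$, with $y_1\in I\oplus N^*$ and $y_2\in S^*$. This replaces $\phi$ by $\phi-\operatorname{ad}(y_1)|_{\mathfrak m}$.

The map $y_1\mapsto\operatorname{ad}(y_1)|_{\mathfrak m}$ is injective. It sends $I$ to $\operatorname{Hom}(\mathfrak m,N)$, injectively by the definition of $I$. It sends $N^*$ to $\operatorname{Hom}(\mathfrak m,I^*)$, injectively by the dual of (4).

Choose a $K$-invariant complement to the image of this map, and keep the frames in which $\phi$ lies in that complement. They form a smooth reduction to $K\ltimes\exp S^*$, holomorphic along each leaf. This group centralizes $\zeta$. So $\mathcal A$ splits into $\zeta$-eigenbundles, smoothly on $M$ and holomorphically along each leaf.

Project the holomorphic connection of $\mathcal A$ onto the eigenbundle with fibre $\mathfrak a=N\oplus I$. The resulting connection is holomorphic along each leaf. Its first Chern form $\gamma$ therefore restricts to a $(2,0)$-form on each leaf, and
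$$\gamma\wedge f^*\omega_B^{\nu-1}\wedge\eta^d=0.$$
The class of $\gamma$ is $c_1(N)+c_1(I)$. It vanishes on the fibres of $f$, where $N$ and $S$ are trivial. Hence also $\int_M\gamma\wedge f^*\omega_B^\nu\wedge\eta^{d-1}=0$. These are the only two terms in the degree.

**Step 3: $\kappa:N^*\to I$ is an isomorphism.** By (H3) and Step 2, the image of $\kappa$ has degree at least $\deg I$. By (5), it has full rank.

At a general point, (H1) shows that $\ker\kappa$ annihilates $I\mathfrak m=N$. So $\kappa$ is injective there. Its determinant is then a nonzero section of a line bundle of degree $\deg I+\deg N=0$, and has no zeros.

**Step 4: identification of the model.** Fix a point and a frame. Define a symplectic form $b$ on $\mathfrak a$ by making $N$ and $I$ isotropic and setting $b(\kappa(w),v)=w(v)$. The symmetry in (H1) says exactly that $b$ is invariant under $\operatorname{ad}\mathfrak m$.

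Since $\mathfrak m$ is irreducible, exactly one simple ideal $\mathfrak s$ of $\mathfrak g^\zeta=\mathfrak m\oplus\mathfrak k\oplus S^*$ is nontrivially graded by $Z$. Write $Z=Z'+Z''$, with $Z'\in\mathfrak s$ and $Z''$ central in $\mathfrak g^\zeta$. The grading by $\zeta$ has three terms, so $\mathfrak a$ is an irreducible $\mathfrak g^\zeta$-module and $Z''$ is scalar on it. Since $\dim I=\dim N$ and $Z'$ is traceless, $Z'$ acts by $\frac12$ on $I$ and $-\frac12$ on $N$.

Thus $b$ is killed by $Z'$ and by $\mathfrak m$. The $\mathfrak s$-module generated by $b$ has only nonnegative $Z'$-weights. They sum to zero, so this module is trivial. Therefore **$\mathfrak a$ has an $\mathfrak s$-invariant symplectic form.**

Up to isomorphism, the three-term gradings of simple Lie algebras are:

| $\mathfrak g$ | $[\mathfrak g^\zeta,\mathfrak g^\zeta]$ | $\mathfrak a$ |
|---|---|---|
| $\mathfrak{sl}_{p+q}$ | $\mathfrak{sl}_p\oplus\mathfrak{sl}_q$ | $\mathbb C^p\otimes\mathbb C^q$ |
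| $\mathfrak{so}_{r+2}$, $r=3$ or $r\ge5$ | $\mathfrak{so}_r$ | $\mathbb C^r$ |
| $\mathfrak{sp}_{2r}$, $r\ge3$ | $\mathfrak{sl}_r$ | $\operatorname{Sym}^2\mathbb C^r$ |
| $\mathfrak{so}_{2r}$, $r\ge5$ | $\mathfrak{sl}_r$ | $\wedge^2\mathbb C^r$ |
| $\mathfrak e_6$ | $\mathfrak{so}_{10}$ | $\mathbb C^{16}$ |
| $\mathfrak e_7$ | $\mathfrak e_6$ | $\mathbb C^{27}$ |

In the second row $\mathfrak a$ is irreducible and orthogonal. In the last four rows it is not self-dual. In the first row, with $\mathfrak s=\mathfrak{sl}_p$, it is self-dual only if $p=2$.

So $\mathfrak g=\mathfrak{sl}(\mathbb C^2\oplus\mathbb C^q)$ and $\dim\mathfrak m=1$. The element $Z$ has distinct eigenvalues on $\mathbb C^2$ and is scalar on $\mathbb C^q$. As $k=1$, it has only two eigenvalues in all, with multiplicities $1$ and $q+1$. The model is $\mathbb P^{q+1}$. ∎

## 6. Parity and the base

Restore the index $j$. Call a factor of type (a) if $S_j=0$, of type (b) if $N_j=0$, and of type (c) otherwise. Take $Y_j$ to be a point, $X_j$, or a line, respectively. By Propositions 10 and 11 these choices are admissible, apart from the parity condition, and $\dim Y_j=\operatorname{rk}S_j$.

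**Lemma 12.** *For a factor of type (c), $q=\operatorname{rk}N_j$ is even.*

*Proof.* For each factor of type (c) and $0\ne\xi\in S_j$, consider $\kappa_\xi:N_j^*\to N_j$, its inverse, and their commutator, all extended by zero. They span a bundle of Lie algebras $\mathfrak s_j\subset\operatorname{End}(F\oplus N)$. It is a Higgs subbundle isomorphic to $S_j\oplus\mathcal O\oplus S_j^*$, so it has degree zero.

By (H2) it is flat and invariant under bracket with the adjoint $\bar\kappa_\xi$. It therefore contains $[\kappa_\xi,\bar\kappa_\xi]$, and then $\bar\kappa_\xi$. So it is the complexification of a flat bundle of algebras $\mathfrak{sl}_2(\mathbb R)\subset\mathfrak{sp}(\Lambda_{\mathbb R})$. On the common kernel $H_0$ of the $\mathfrak s_j$, the Hodge structure is locally constant.

Let $\mathcal G\subseteq Sp(\Lambda_{\mathbb R})$ be the subgroup normalizing each $\mathfrak s_j$ and preserving the Hodge structure of $H_0$. It contains the discrete monodromy group $\Gamma$. The kernel of $\mathcal G\to\prod PGL_2(\mathbb R)$ preserves the whole polarized Hodge structure, so it is compact. Hence $\Gamma$ acts properly on a product $\mathbb H^r$ of half planes.

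The Hodge structures on the $\mathfrak s_j$ give an equivariant map $\widetilde M\to\mathbb H^r$. It is a submersion, since its derivative is the projection onto the $S_j$ of type (c). The image of $M$ in $\Gamma\backslash\mathbb H^r$ is open and compact. So $\Gamma$ is cocompact in $\mathcal G$.

Let $\mathbf G$ be the Zariski closure of $\Gamma$ in $GL(\Lambda_{\mathbb Q})$. By Borel density, its real Lie algebra is the sum of the real forms of the $\mathfrak s_j$ and a compact algebra. Since $\mathbf G(\mathbb Z)\supseteq\Gamma$ is cocompact, Godement's criterion shows that $\operatorname{Lie}\mathbf G$ has no nonzero rational nilpotent element.

The simple ideal $\mathfrak s_j$ has a real number field $\mathbf k$ as its field of definition. Over $\mathbf k$ it generates a quaternion algebra $D\subseteq\operatorname{End}(\Lambda_{\mathbf k})$. If $D$ were split, the sum of the Galois conjugates of a nonzero nilpotent element would be a nonzero rational nilpotent element, because the conjugates lie in distinct simple ideals. So $D$ is a division algebra. The $D$-vector space $D\Lambda_{\mathbf k}$ has dimension $2q$ over $\mathbf k$. Thus $4\mid2q$. ∎

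The splitting $S=\bigoplus S_j$ descends to $B$, and by Bochner's theorem it is parallel. In type (c), $S_j$ is a parallel line subbundle of $TB$, so its curvature form has rank one and $c_1(S_j)^2=0$. The isomorphism $N_j^*\cong N_j\otimes S_j^*$ gives $c_1(T_j)=(1+q/2)\,c_1(S_j)$. Hence
$$c_1(S_j)^2=c_1(T_j)^2=0\quad\text{in type (c).}\tag{6}$$

**Lemma 13.** *The universal cover of $B$ is the noncompact dual of $Y=\prod Y_j$.*

*Proof.* This is the Chern–Weil argument of Yau and Simpson [Si]. Let $\mathfrak y=\mathfrak y_{-1}\oplus\mathfrak y_0\oplus\mathfrak y_1$ be the graded Lie algebra of the Hermitian symmetric space $Y$, and let $L_Y\subseteq GL(\mathfrak y_{-1})$ be its Levi group. This group is the identity component of the stabilizer of the triple product $(x,\xi,y)\mapsto[[x,\xi],y]$.

The bundle $S$ carries this triple product, trivially so on its line summands. The product descends to a holomorphic tensor on $B$, which is parallel by Bochner's theorem. So the restricted holonomy lies in a maximal compact subgroup of $L_Y$.

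A Hermitian form invariant under that subgroup differs from $\omega_B$ by a constant on each de Rham factor. These rescalings lie in $L_Y$, because the holonomy of each factor, which is not Ricci flat, contains its scalar rotations. Hence each $T_bB$, with its metric and triple product, is isomorphic to a tangent space of the noncompact dual, normalized to have the same Einstein constant. Let $\mathrm R_0$ be the curvature tensor of the dual, transported to $B$.

On $V=TB\oplus\underline{\mathfrak y_0}\oplus\Omega_B$ consider the connection $\nabla+\operatorname{ad}(\theta+\bar\theta)$. Here $\nabla$ is the Levi-Civita connection, $\theta=\mathrm{id}_{TB}$, and the bar refers to the noncompact real form of $\mathfrak y$. Its curvature is $\operatorname{ad}(\mathrm R-\mathrm R_0)$, a skew-Hermitian primitive $(1,1)$-form.

This form vanishes if $\nu\le1$. If $\nu\ge2$, its squared $L^2$ norm is a constant multiple of $\int_B\operatorname{ch}_2(V)\,\omega_B^{\nu-2}$. Now $f^*V$ is the sum of the graded bundles of the $\mathcal A_j$ of type (b) and of the bundles $S_j\oplus\mathcal O\oplus S_j^*$ of type (c). The holomorphic connections on the $\mathcal A_j$, together with (6), give $\operatorname{ch}_2(V)=0$. So $\mathrm R=\mathrm R_0$. ∎

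## 7. Proofs of Theorems 1 and 2

**Theorem 2.** The geometric assertions follow from Proposition 7 and §6. We have $H^*(X)=\bigotimes H^*(X_j)$, with rational coefficients. In type (a), $\chi$ kills $H^{>0}(X_j)$ by Proposition 10. In type (c), it kills the square of the hyperplane class by (6). So $\chi$ factors as
$$H^*(X)\twoheadrightarrow H^*(Y)\xrightarrow{\bar\chi}H^*(M).$$
We have $\dim Y=\sum\operatorname{rk}S_j=\nu$ and $\chi(c_1(X)^\nu)=c_1(M)^\nu\ne0$. So $\bar\chi$ is nonzero in top degree. By Poincaré duality, every nonzero graded ideal of $H^*(Y)$ contains the top degree. Hence $\bar\chi$ is injective. ∎

**Theorem 1.** Use (A), and apply Theorem 2 to $M'$ to get $Y'\subseteq X'=G/P'$. Let $Y\subseteq X$ be its preimage.

By Borel's theorem $H^*(BP)$ is free over $H^*(BP')$. By Leray–Hirsch, the rings $H^*(X)$, $H^*(Y)$ and $H^*(M)$ are obtained from $H^*(X')$, $H^*(Y')$ and $H^*(M')$ by applying the exact functor $-\otimes_{H^*(BP')}H^*(BP)$. The same holds for $\chi$ and for the restriction map. So their kernels agree, and restriction is surjective.

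For the converse, we realize each $Y_j\subseteq X_j$ on a projective manifold.

- **(a)** Take an abelian variety $A$ of dimension $\dim X_j$. Choose a constant $\mathfrak g_j$-valued $1$-form $\varphi$ that is an isomorphism modulo $\mathfrak p_j$. Then $\operatorname{Ad}_p^{-1}\varphi+p^{-1}dp$ is a Cartan connection on $A\times P_j$, and all its characteristic classes vanish.
- **(b)** Take a smooth compact quotient of the noncompact dual of $X_j$ by a lattice in its connected automorphism group. Such lattices exist by Borel's theorem. The Borel embedding gives a flat geometry. The top power of $c_1$ is nonzero, so $\chi$ is injective.
- **(c)** Take the $\frac{m-1}2$-fold fibre power of a modular family of false elliptic curves over a compact Shimura curve. It has a flat projective structure [JR]. Its canonical bundle is the pullback of an ample bundle on the curve, so $c_1\ne0$ and $c_1^2=0$.

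The product of these geometries realizes $Y'=\prod Y_j$, by the Künneth formula. By the Leray–Hirsch argument above, its lift $E/P$ realizes $Y$. This lift is a flag bundle over a projective manifold, hence projective. ∎
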